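\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\makeatletter
\renewcommand\@biblabel[1]{#1.}
\makeatother
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\newcommand{\ce}{\mathfrak c}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Z}{\mathcal Z}
\DeclareMathOperator\card{card}

\title[Kat\v{e}tov antichains of simple density ideals]{Kat\v{e}tov antichains of simple density ideals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A weight $g$ on $\omega$ determines the simple density ideal $\Z_g$ of all sets $A\subseteq\omega$ with $\card(A\cap n)/g(n)\to0$. Kwela, Pop{\l}awski, Swaczyna and Tryba proved that there are $\ce$ simple density ideals which are pairwise incomparable in the Kat\v{e}tov order, and hence pairwise non-isomorphic. We give a short, self-contained proof of this theorem, based on one application of the pigeonhole principle to residue classes. The proof embeds $\mathcal P(\omega)/Fin$ into the Kat\v{e}tov order on simple density ideals. As a complement, we use the same idea to determine exactly when $\Z_f\leq_K\Z_g$.
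\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\omega=\{0,1,\ldots\}$, a number $n\in\omega$ also stands for the set $\{0,\ldots,n-1\}$, and $\card(A)$ is the number of elements of $A$. An \emph{ideal} is a proper subfamily of $\mathcal P(\omega)$ which contains the family $Fin$ of finite sets and is closed under subsets and finite unions.

Write $G$ for the set of those $g\colon\omega\to(0,\infty)$ for which $g(n)\to\infty$ and $n/g(n)\nrightarrow0$. Balcerzak, Das, Filipczak and Swaczyna \cite{Den} associated with each $g\in G$ the ideal
$$\Z_g:=\left\{A\subseteq\omega:\ \lim_{n\to\infty}\frac{\card(A\cap n)}{g(n)}=0\right\},$$
now called a \emph{simple density ideal}. The weight $\max\{n,1\}$ gives the ideal $\Z$ of sets of asymptotic density zero. As in \cite{KPST}, let $H$ be the set of integer-valued members of $G$, and let $H^\uparrow$ be the set of nondecreasing members of $H$.

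For ideals $\I$ and $\J$, the \emph{Kat\v{e}tov order} is defined by putting $\I\leq_K\J$ when some function $\phi\colon\omega\to\omega$ satisfies $\phi^{-1}[A]\in\J$ for every $A\in\I$. Nothing else is required of $\phi$; in particular, it may have infinite fibres. If $\I\subseteq\J$, or if $\I$ and $\J$ are isomorphic, then $\I\leq_K\J$.

An antichain of $\ce$ simple density ideals with respect to inclusion was found in \cite[Theorem 2.7]{Den}. Kwela, Pop{\l}awski, Swaczyna and Tryba \cite[Theorem 3]{KPST} proved that the ideals $\Z_g$, $g\in H$, contain an antichain of size $\ce$ even with respect to $\leq_K$. This is the theorem that we reprove. The original proof, which is the only one known to us, splits a block of integers into three parts according to the size of the values of $\phi$. Each part leads to a separate construction of a set in the ideal, and one of these constructions is recursive. A similar division into three cases appears in \cite[Theorem 2]{Kwela}.

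From \cite{Den} and \cite{KPST} we keep the general shape of the example: the weights are indexed by an almost disjoint family and agree with the identity outside some intervals on which they are constant. The closest predecessor of our argument is Case 2 of the proof in \cite{KPST}, where a point with the largest preimage is chosen from each of many short intervals. We instead choose one residue class with a large preimage. This choice does not depend on where the values of $\phi$ lie, so the three constructions are replaced by one.

The Kat\v{e}tov order on Borel ideals is known to contain a copy of $\mathcal P(\omega)/Fin$ \cite{GM}, and such a copy exists among summable ideals \cite{Mrozek}. Those results do not give the theorem above, because summable ideals are $F_\sigma$ and simple density ideals are not \cite[Corollary 3.5]{Den}. For further work on the Kat\v{e}tov order, see \cite{GKT} (summable ideals) and \cite{Zuch} (density ideals in the sense of Farah). None of these results is used in our proofs.

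Section \ref{secunions} contains an elementary lemma on unions of finite sets. In Section \ref{secantichain} we construct the antichain, and this completes the new proof. Section \ref{secgrowth} is a complement, which the proof does not need. It characterizes the relation $\Z_f\leq_K\Z_g$ by an inequality between the weights.

\section{Preliminaries on unions}\label{secunions}

The following lemma combines two standard observations: sets of summably small size have a small union, and $\Z_f$ is tall (compare \cite[Section 4]{GKT} and \cite{Den}, respectively). We prove both.

\begin{lem}\label{union}
Let $f\in H^\uparrow$ and let $S\subseteq\omega$ be infinite. Suppose that $A_k\subseteq\omega$, for $k\in S$, are nonempty finite sets such that
\begin{equation}\label{small}
\card(A_k\cap n)\leq 1+2^{-k}f(n)\quad\text{for all } n\in\omega.
\end{equation}
Then $\bigcup_{k\in T}A_k\in\Z_f$ for some infinite $T\subseteq S$.
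\end{lem}

\begin{proof}
Put $a_k=\min A_k$ and $A'_k=A_k\setminus\{a_k\}$. If $A_k\cap n$ is nonempty, then it contains $a_k$, so $\card(A'_k\cap n)\leq2^{-k}f(n)$ for all $n$. Hence, for every $j\in\omega$,
$$\frac{\card\left(\bigcup_{k\in S}A'_k\cap n\right)}{f(n)}\leq\frac{1}{f(n)}\sum_{k\in S,\ k\leq j}\card(A'_k)+2^{-j}\xrightarrow{n\to\infty}2^{-j}.$$
Thus $\bigcup_{k\in S}A'_k\in\Z_f$.

It remains to find an infinite $T\subseteq S$ with $\{a_k:k\in T\}\in\Z_f$. If the numbers $a_k$ are bounded, take $T=S$. Otherwise take $T=\{k_0<k_1<\ldots\}\subseteq S$ with $f(a_{k_i})\geq i^2$ for all $i$. Since $f$ is nondecreasing, at most $1+\sqrt{f(n)}$ of the numbers $a_{k_i}$ lie below $n$, as required.
\end{proof}

\section{Antichains of simple density ideals}\label{secantichain}

Let $m_k=2^{2^k}$, so that $m_{k+1}=m_k^2$. For $X\subseteq\omega$ put $g_X(0)=1$ and, for $n\geq1$,
$$g_X(n)=\begin{cases}
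m_k & \text{if } m_k<n\leq m_k^2 \text{ for some } k\in X,\\
n & \text{otherwise.}
\end{cases}$$
The function $g_X$ is nondecreasing and unbounded, and $g_X(n)\leq n$ for $n\geq1$. Therefore $g_X\in H^\uparrow$.

\begin{thm}\label{embedding}
For $X,Y\subseteq\omega$ we have $\Z_{g_X}\leq_K\Z_{g_Y}$ if and only if $Y\setminus X$ is finite.
\end{thm}

\begin{proof}
($\Leftarrow$): In this case $g_X(n)\leq g_Y(n)$ for all large $n$, so $\Z_{g_X}\subseteq\Z_{g_Y}$.

($\Rightarrow$): Suppose that $Y\setminus X$ is infinite and let $\phi\colon\omega\to\omega$ be any function. Fix $k\in Y\setminus X$. By the pigeonhole principle, among the $m_k^2$ numbers below $m_k^2$ there are $m_k$ numbers whose images under $\phi$ are all congruent modulo $m_k$. Let $A_k$ be the set of these images. Then
\begin{equation}\label{large}
\card(\phi^{-1}[A_k]\cap m_k^2)\geq m_k=g_Y(m_k^2),
\end{equation}
where the equality holds because $k\in Y$.

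The set $A_k$ has at most $m_k$ elements and lies in one residue class modulo $m_k$. So $\card(A_k\cap n)\leq1$ for $n\leq m_k$. For $n>m_k$ we have $g_X(n)\geq\min\{n,m_k^2\}$, because $k\notin X$, and hence
$$\card(A_k\cap n)\leq\min\left\{1+\frac{n}{m_k},\ m_k\right\}\leq1+\frac{g_X(n)}{m_k}.$$
As $m_k\geq2^k$, condition \eqref{small} holds with $f=g_X$. Lemma \ref{union} gives an infinite $T\subseteq Y\setminus X$ such that $A:=\bigcup_{k\in T}A_k\in\Z_{g_X}$. By \eqref{large}, $\phi^{-1}[A]\notin\Z_{g_Y}$. Since $\phi$ was arbitrary, $\Z_{g_X}\not\leq_K\Z_{g_Y}$.
\end{proof}

In other words, $X\mapsto\Z_{g_{\omega\setminus X}}$ induces an order embedding of $\mathcal P(\omega)/Fin$ into the Kat\v{e}tov order. The theorem of Kwela, Pop{\l}awski, Swaczyna and Tryba follows at once.

\begin{cor}[{\cite[Theorem 3 and Corollary 2]{KPST}}]\label{antichain}
There is a family of $\ce$ ideals $\Z_g$, with $g\in H^\uparrow$, no two of which are comparable in the Kat\v{e}tov order. In particular, no two of them are isomorphic.
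\end{cor}

\begin{proof}
Let $\mathcal F$ be a family of $\ce$ infinite subsets of $\omega$ with finite pairwise intersections; for example, identify $\omega$ with the binary tree and take its branches. For distinct $X,Y\in\mathcal F$ both $X\setminus Y$ and $Y\setminus X$ are infinite. By Theorem \ref{embedding}, the family $\{\Z_{g_X}:X\in\mathcal F\}$ is as required.
\end{proof}

\section{Kat\v{e}tov order and growth of weights}\label{secgrowth}

The argument of Section \ref{secantichain} applies to arbitrary members of $H^\uparrow$, and the obstruction it finds is the only one. For $f\in H^\uparrow$ let
$$f^*(n):=\max_{m\leq n}\frac{m}{f(m)}.$$
This function is nondecreasing, and $f^*(n)\geq1/f(1)>0$ for $n\geq1$. We have not seen the following criterion in the literature. The map used for its sufficiency is adapted from the proof of \cite[Theorem 4]{KPST}.

\begin{thm}\label{criterion}
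Let $f,g\in H^\uparrow$. Then $\Z_f\leq_K\Z_g$ if and only if there is $C>0$ such that $n/g(n)\leq Cf^*(n)$ for all $n\in\omega$.
\end{thm}

\begin{proof}
($\Rightarrow$): Suppose that there is no such $C$ and let $\phi\colon\omega\to\omega$ be any function. Since $\lceil2^kf^*(n)\rceil\leq(2^k+f(1))f^*(n)$ for $n\geq1$, we can choose $0<n_0<n_1<\ldots$ so that
$$\frac{n_k}{g(n_k)}\geq L_k:=\lceil2^kf^*(n_k)\rceil.$$
Among the numbers below $n_k$ there are $g(n_k)$ whose images under $\phi$ are all congruent modulo $L_k$. Let $A_k$ be the set of these images, so that $\card(A_k)\leq n_k/L_k$. Given $n\in\omega$, put $m=\min\{n,n_k\}$. Then
$$\card(A_k\cap n)\leq1+\frac{m}{L_k}\leq1+\frac{f^*(n_k)f(m)}{L_k}\leq1+2^{-k}f(n).$$
By Lemma \ref{union}, some $A\in\Z_f$ contains $A_k$ for infinitely many $k$. For those $k$ we have $\card(\phi^{-1}[A]\cap n_k)\geq g(n_k)$, so $\phi^{-1}[A]\notin\Z_g$.

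($\Leftarrow$): For $c\in(0,1]$ and $n\geq1$ the number
$$p(n):=\max\{p\leq n:\ p/f(p)\geq cf^*(n)\}$$
is well defined and positive. We can fix $c$ so that $p(n)\to\infty$. Indeed, if $f^*$ is unbounded, then $c=1$ works, as $p(n)\geq p(n)/f(p(n))\geq f^*(n)$. If $f^*$ is bounded, then any $c$ with $c\sup_nf^*(n)<\limsup_{p\to\infty}p/f(p)$ works, and such $c$ exists because $f\in G$.

The finite sets $J_j=\{n\geq1:\ 2^j\leq g(n)<2^{j+1}\}$, $j\in\omega$, are disjoint and cover $\omega\setminus\{0\}$. If $J_j\neq\emptyset$, put $N_j=\max J_j$ and $p_j=p(N_j)$, and for $n\in J_j$ let $\phi(n)$ be the remainder of $n$ modulo $p_j$. Put also $\phi(0)=0$.

Fix $A\in\Z_f$. Let $\varepsilon_j=\card(A\cap p_j)/f(p_j)$ if $J_j\neq\emptyset$, and $\varepsilon_j=0$ otherwise. Then $\varepsilon_j\to0$. On a nonempty $J_j$ each remainder occurs at most $\lceil N_j/p_j\rceil\leq2N_j/p_j$ times, so
$$\card(\phi^{-1}[A]\cap J_j)\leq2\varepsilon_jN_j\frac{f(p_j)}{p_j}\leq\frac{2\varepsilon_jN_j}{cf^*(N_j)}\leq\frac{2C}{c}\,\varepsilon_jg(N_j)\leq\frac{4C}{c}\,2^j\varepsilon_j.$$
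Consequently, for $n\in J_j$,
$$\frac{\card(\phi^{-1}[A]\cap n)}{g(n)}\leq2^{-j}+\frac{4C}{c}\sum_{i\leq j}2^{i-j}\varepsilon_i\xrightarrow{j\to\infty}0.$$
Thus $\phi^{-1}[A]\in\Z_g$.
\end{proof}

Two known results are special cases: part (a) below is \cite[Theorem 4]{KPST}, and part (b) is contained in \cite[Proposition 1 and Theorem 2]{Kwela}.

\begin{cor}\label{classical}
Let $f\in H^\uparrow$. Then:
\begin{itemize}
\item[(a)] $\Z_f\leq_K\Z$;
\item[(b)] $\Z\leq_K\Z_f$ if and only if the sequence $(n/f(n))$ is bounded.
\end{itemize}
\end{cor}

\begin{proof}
We have $\Z=\Z_h$ for $h(n)=\max\{n,1\}$, and $n/h(n)=h^*(n)=1\leq f(1)f^*(n)$ for $n\geq1$. Both parts now follow from Theorem \ref{criterion}.
\end{proof}

\begin{Rem}
By \cite[Proposition 2.2]{Den}, every simple density ideal is generated by a nondecreasing weight, and rounding a weight up to integers does not change the ideal. So Theorem \ref{criterion} and Corollary \ref{classical} cover all simple density ideals.
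\end{Rem}

\end{document}
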